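# Fit-free analytical solutions of bound timelike geodesic orbits in the effective-one-body metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing analytical solutions for generic bound orbits in the effective-one-body (EOB) deformed Kerr metric drop an $r$–$\theta$ coupling and replace the radial potential by a numerically fitted quartic. Both steps leave errors of first order in the mass ratio $\nu$. We remove both. The coupling is replaced by its radial and polar averages, and the resulting separated equations are solved exactly by a geometrically convergent series of elliptic integrals, with error bounds that are uniform up to the separatrix. We then prove that non-resonant orbits satisfying a generic twist condition correspond to exact invariant tori of the full, non-separable metric. Two terms of the series give the frequencies $\Omega_r,\Omega_\theta,\Omega_\phi$ of these tori with error $O(\nu^2)$, as finite combinations of complete elliptic integrals. The geodesics themselves follow to any order from a convergent expansion.

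## I. Introduction

Ground-based detectors have made compact binaries routine sources of gravitational waves [1]. Space missions such as LISA [2] will add extreme-mass-ratio inspirals (EMRIs), in which a stellar-mass body completes of order $1/\nu$ orbits around a massive black hole. A relative frequency error of order $\nu$ then produces a phase error that does not decrease with $\nu$. An error of order $\nu^2$ produces one that does.

For a test particle in Kerr spacetime the orbital problem is solved. Carter [3] separated the Hamilton–Jacobi equation, and Schmidt [4] obtained the fundamental frequencies. Mino [5] introduced a time parameter that decouples the radial and polar motions, on which Drasco and Hughes [6] built a frequency-domain description. Fujita and Hikida [7] expressed the orbits and all frequencies through elliptic functions and integrals.

The EOB formalism [8,9] includes mass-ratio effects by deforming the metric. The deformation of Barausse and Buonanno [10] is not separable, and Chen, Lin and Patel [11] found resonant islands numerically in a version of it. Zhang, Han, Zhong and Wang [12] obtained separated equations by dropping the $\theta$ dependence of the coupling term. Zhang and Han [13] solved those equations approximately, replacing the radial potential by a quartic with one constant fitted to a numerical integral. They report relative frequency errors of about $10^{-2}\nu$, and their $t$ and $\phi$ frequencies remain quadratures. This solution is the orbital input of the recent EOB–Teukolsky waveform model [14].

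In this work we obtain two results.

1. The separated equations of Refs. [12,13], and a family of improved ones, are solved exactly. Truncation at order $m$ gives finitely many elliptic integrals and an error $O(\nu^{m+1})$, uniformly up to the separatrix.
2. The improved equations reproduce the frequencies of the full metric with error $O(\nu^2)$, away from resonances and under a generic twist condition.

Several ingredients are borrowed. The elliptic parametrization is that of Ref. [7]. Letting each degree of freedom move in the potential averaged over the other is the self-consistent-field idea of molecular physics [15,16]. The existence of the tori rests on Kolmogorov's theorem [17–19]. First-order frequency shifts for other perturbations of Kerr orbits have been computed by averaging [20] and by Hamilton–Jacobi methods [21], and exact periods in other separable metrics have been written as Lauricella functions [22].

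Section II isolates the coupling term. Section III constructs the solution, bounds its errors and checks it against known limits. Section IV gives the conclusions. We set $G=c=M=1$, where $M$ is the total mass, and measure momenta in units of the reduced mass.

## II. Effective-one-body Hamiltonian

We use the model of Ref. [13]. Let $E=-p_t$ be the effective energy and $L=p_\phi$. The energy of the binary is
$$
\mathcal E=H_{\rm EOB}=\sqrt{1+2\nu(E-1)},\tag{1}
$$
and observer time $t$ is $\mathcal E$ times the time coordinate of the effective metric. With $u=1/r$, $y=\sin^2\theta$ and $X=r^2+a^2$, that metric is [10]
$$
\begin{gathered}
g^{tt}=-\frac{\Lambda_t}{\Delta_t\Sigma},\qquad g^{t\phi}=-\frac{\omega}{\Delta_t\Sigma},\qquad g^{rr}=\frac{\Delta_r}{\Sigma},\qquad g^{\theta\theta}=\frac1\Sigma,\\
g^{\phi\phi}=\frac1{\Lambda_t}\left(\frac{\Sigma}{y}-\frac{\omega^2}{\Delta_t\Sigma}\right),
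\end{gathered}\tag{2}
$$
where
$$
\begin{gathered}
\Sigma=X-a^2y,\qquad \Delta_t=r^2A+a^2,\qquad \Delta_r=\Delta_tD^{-1},\\
\Lambda_t=X^2-a^2\Delta_ty,\qquad \omega=2ar+\nu abu,\\
A=1-2u+\nu(2u^3+a_4u^4),\qquad D^{-1}=1+6\nu u^2+2\nu(26-3\nu)u^3 .
\end{gathered}\tag{3}
$$
Here $a_4=94/3-41\pi^2/32$, and $b=\omega_1^{\rm fd}+\omega_2^{\rm fd}a^2$ contains the frame-dragging parameters. We take $0\le a<1$ and write $r_\pm=1\pm\sqrt{1-a^2}$.

Put $\omega_0=a(X-\Delta_t)$. Expanding both sides shows that $\Sigma^2\Delta_t-\omega_0^2y=\Lambda_t(\Delta_t-a^2y)$. The Hamiltonian $\mathcal H=\frac12\Sigma(g^{\alpha\beta}p_\alpha p_\beta+1)$ therefore takes the form [12]
$$
\begin{aligned}
2\mathcal H={}&\Delta_rp_r^2+r^2-\frac{X^2E^2-2\omega EL+a^2L^2}{\Delta_t}\\
&+p_\theta^2+a^2\cos^2\theta+a^2E^2y+\frac{L^2}{y}-L^2F .
\end{aligned}\tag{4}
$$
Its flow on $\mathcal H=0$ is the geodesic flow in Mino time $\lambda$. The only term that couples $r$ and $\theta$ is
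$$
F=\frac{\omega^2-\omega_0^2}{\Delta_t\Lambda_t}=\sum_{j\ge0}f_j(r)\,y^j,\qquad
f_j=\frac{\omega^2-\omega_0^2}{\Delta_tX^2}\,\kappa^j,\qquad \kappa=\frac{a^2\Delta_t}{X^2},\tag{5}
$$
in which $\omega^2-\omega_0^2=4\nu a^2(b+2+a_4u)+O(\nu^2)$.

This series converges rapidly. For $\nu=0$ and $r\ge r_+$ we have $0\le\Delta_t\le(r-a)^2$, so
$$
0\le\kappa\le\max_{x\ge1}\left(\frac{x-1}{x^2+1}\right)^2=\frac{3-2\sqrt2}{4}<0.043 .\tag{6}
$$
For small $\nu$ it follows that $|\kappa|<1/20$, with room to spare, and that $f_j=O(a^4\nu\,20^{-j})$ for $j\ge1$.

## III. The fundamental frequencies

Section III A introduces the separated equations, and Secs. III B and III C solve them. Section III D relates the solution to the geodesics of the full metric. Section III E contains the checks.

### A. Geodesics in Mino time

Fix a stable bound Kerr geodesic with the same $a$, which we call the reference orbit. In Sec. III D its constants $(E,L,Q)$ must lie within $O(\nu)$ of those of the orbit sought. The simplest choice is to take them equal.

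Let $\bar y_j$ and $\bar f_j$ be the Mino-time averages of $y^j$ and $f_j(r)$ on the reference orbit. From now on they are fixed numbers, given in closed form by Eq. (22) below. For an integer $N\ge0$ define the mean fields
$$
F_r(r)=\sum_{j=0}^N\bar y_jf_j(r),\qquad F_\theta(y)=\sum_{j=1}^N\bar f_j\,(y^j-\bar y_j).\tag{7}
$$
Let $\mathcal H_0$ be the Hamiltonian (4) with $F$ replaced by $F_r+F_\theta$. Then, exactly,
$$
\mathcal H=\mathcal H_0+V,\qquad
V=-\frac{L^2}{2}\Bigg[\sum_{j=1}^N(f_j-\bar f_j)(y^j-\bar y_j)+\sum_{j>N}f_jy^j\Bigg].\tag{8}
$$
Each term of the first sum is a product of two factors with zero average on the reference orbit. This is why $V$ will not shift the frequencies at first order. The case $N=0$ is the separated model of Refs. [12,13].

The Hamiltonian $\mathcal H_0$ separates, with a Carter-type constant $Q$. Write
$$
z=\cos^2\theta,\qquad \beta^2=a^2(1-E^2),\qquad C=a^2E^2+L^2+Q,\qquad S=\beta^2+L^2+Q.
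$$
The equations of motion are
$$
\begin{gathered}
\left(\frac{dr}{d\lambda}\right)^2=D^{-1}R,\qquad \left(\frac{d\cos\theta}{d\lambda}\right)^2=\Theta,\\
\frac{dt}{d\lambda}=\mathcal E\,(T_r+T_\theta),\qquad \frac{d\phi}{d\lambda}=\Phi_r+\Phi_\theta,
\end{gathered}\tag{9}
$$
where
$$
\begin{aligned}
R&=X^2E^2-2\omega EL+a^2L^2-\Delta_t\,(r^2+C-L^2F_r),\\
\Theta&=Q-Sz+\beta^2z^2+\delta_\theta(z),\qquad \delta_\theta=L^2(1-z)\,F_\theta(1-z),\\
T_r&=\frac{X^2E-\omega L}{\Delta_t},\qquad T_\theta=-a^2Ey,\\
\Phi_r&=\frac{\omega E-a^2L}{\Delta_t}-LF_r,\qquad \Phi_\theta=\frac Ly-LF_\theta .
\end{aligned}\tag{10}
$$

One may instead prescribe the turning points $r_{1,2}=p/(1\mp e)$ and $z_-=\cos^2\theta_{\min}$. At both points $(r_{1,2},\theta_{\min})$, the constraint $\mathcal H_0=0$ reads
$$
\Lambda_tE^2-2\omega EL-\Big[\frac{\Delta_t}{y}-a^2-\Delta_t(F_r+F_\theta)\Big]L^2=\Delta_t\Sigma .\tag{11}
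$$
As in Ref. [4], the ratio of these two equations is a quadratic for $L/E$. Either equation then gives $E$, and $\Theta(z_-)=0$ gives $Q$. When the relevant root of the quadratic is simple at $\nu=0$, the Kerr orbit with the same turning points is an admissible reference orbit.

### B. Frequencies of $r$ and $\theta$-motion

Our aim is to factor each potential exactly into a polynomial of Kerr type and a function close to one. We write $f[x_1,\dots,x_n]$ for divided differences, taken in the confluent sense when nodes coincide.

The function $U(u)=u^4R(1/u)$ is the Kerr quartic plus a correction:
$$
\begin{aligned}
U&=E^2-1+2u-Su^2+2[(L-aE)^2+Q]\,u^3-a^2Q\,u^4+\delta(u),\\
\delta&=-\nu\big[2u^3+a_4u^4+2(C+abEL)u^5+a_4Cu^6\big]+L^2u^4\Delta_tF_r .
\end{aligned}\tag{12}
$$
The correction $\delta$ is rational, and its only finite poles are $u=\pm i/a$.

Let $u_1\le u_2<u_3$, with $u_i=1/r_i$, be the exact zeros of $U$ that continue the three outer Kerr roots. Newton's interpolation formula gives
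$$
U(u)=(u-u_1)(u-u_2)(u-u_3)\,U[u_1,u_2,u_3,u].
$$
The Kerr quartic contributes to the last factor the linear function
$$
\ell_r(u)=2[(L-aE)^2+Q]-a^2Q\,(u_1+u_2+u_3+u)\equiv\ell_r(0)\,(1-r_4u),\tag{13}
$$
which defines $r_4$. Hence, with no approximation,
$$
\begin{gathered}
\left(\frac{du}{d\lambda}\right)^2=(u-u_1)(u_2-u)(u_3-u)\,\ell_r(u)\,(1+\eta_r),\\
1+\eta_r=D^{-1}\left(1+\frac{\delta[u_1,u_2,u_3,u]}{\ell_r(u)}\right).
\end{gathered}\tag{14}
$$
In the same way,
$$
\Theta=(z_--z)\,\ell_\theta(z)\,(1+\eta_\theta),\qquad
\ell_\theta=S-\beta^2(z_-+z),\qquad \eta_\theta=-\frac{\delta_\theta[z_-,z]}{\ell_\theta(z)} .\tag{15}
$$

We now show that $\eta_r$ and $\eta_\theta$ are small. Let the parameters lie within $O(\nu)$ of a compact set of bound Kerr orbits with $L\ne0$. This set may contain spherical, equatorial and separatrix orbits.

The Kerr radial potential is $\le0$ at $r=0$ and $\ge0$ at $r=r_\pm$, so its roots obey $0\le r_4\le r_-<r_+\le r_3$. A thin contour around $[0,1/r_+]$ in the $u$ plane thus encloses exactly three zeros of the Kerr quartic and no pole of $\delta$. On and inside it, $\delta=O(\nu)$ uniformly in $N$, by Eq. (6).

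By Rouché's theorem $U$ also has three zeros inside. Two are the turning points, so the third is real. Their sum is the contour integral of $uU'/(2\pi iU)$. It therefore differs from its Kerr value by $O(\nu)$, even where the individual zeros move by more.

Consequently $\ell_r$ is within $O(\nu)$ of its Kerr value $(1-E^2)r_1r_2r_3(1-r_4u)$, which is bounded away from zero on $[0,1/r_+]$. The divided difference in Eq. (14) is a value of $\delta'''/6$, so it is $O(\nu)$. For the polar motion,
$$
\ell_\theta(z)\ge\ell_\theta(z_-)=\sqrt{(L^2+Q-\beta^2)^2+4\beta^2L^2}+O(\nu)>0 .
$$
We conclude that, uniformly on the orbit and in $N$,
$$
\eta_r=O(\nu),\qquad \eta_\theta=O(a^4\nu).\tag{16}
$$
Note also that $u_3$ is a simple zero of $U[u_1,u_2,u]$, even at the separatrix, so its determination is well conditioned.

The polynomial factors in Eqs. (14) and (15) have the Kerr form, so we can use the substitution of Ref. [7]:
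$$
\begin{gathered}
r=\frac{r_2(r_1-r_3)-r_3(r_1-r_2)s_r}{(r_1-r_3)-(r_1-r_2)s_r},\qquad s_r={\rm sn}^2\!\Big(\frac{K(k_r)\chi_r}{\pi},k_r\Big),\\
\cos\theta=\sqrt{z_-}\;{\rm sn}\Big(\frac{2K(k_\theta)\chi_\theta}{\pi},k_\theta\Big),\qquad s_\theta=\frac{z}{z_-},
\end{gathered}\tag{17}
$$
where
$$
k_r=\frac{(u_2-u_1)\,\ell_r(u_3)}{(u_3-u_1)\,\ell_r(u_2)},\qquad k_\theta=\frac{\beta^2z_-}{\ell_\theta(0)} .
$$
Here $K$, $\mathsf E$ and $\Pi$ are Legendre's integrals, with $k$ the squared modulus. For $i=r,\theta$ the equations of motion become $d\chi_i/d\lambda=\Upsilon_i^0\sqrt{1+\eta_i}$, with
$$
\Upsilon_r^0=\frac{\pi\sqrt{(u_3-u_1)\,\ell_r(u_2)}}{2K(k_r)},\qquad
\Upsilon_\theta^0=\frac{\pi\sqrt{\ell_\theta(0)}}{2K(k_\theta)} .\tag{18}
$$

Let $W_i=(1+\eta_i)^{-1/2}$, and let $[f]$ be the average of $f$ over $0\le\chi_i\le2\pi$. Since $d\lambda=W_i\,d\chi_i/\Upsilon_i^0$, the exact frequencies, Mino-time averages and angle variables are
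$$
\Upsilon_i=\frac{\Upsilon_i^0}{[W_i]},\qquad \langle f\rangle=\frac{[fW_i]}{[W_i]},\tag{19}
$$
$$
w_i=\Upsilon_i\lambda+{\rm const}=\chi_i+\xi_i(\chi_i),\qquad
\xi_i=\int_0^{\chi_i}\Big(\frac{W_i}{[W_i]}-1\Big)d\chi .\tag{20}
$$

To evaluate them, drop the index $i$ and expand
$$
W=\lim_{m\to\infty}W^{(m)},\qquad W^{(m)}=\sum_{l=0}^m\binom{-1/2}{l}\eta^l .\tag{21}
$$
Each $W^{(m)}$ is a rational function of $s$. Any rational function without poles on $[0,1]$ has a finite partial-fraction expansion
$$
g(s)=\sum_{n,j}g_{nj}\frac{s^j}{(1-ns)^{j+1}}=\sum_{n,j}\frac{g_{nj}}{j!}\,\partial_n^j\frac1{1-ns},
$$
where $n=0$ supplies the polynomial part. Therefore
$$
[g]=\frac1{K(k)}\sum_{n,j}\frac{g_{nj}}{j!}\,\partial_n^j\Pi(n,k).\tag{22}
$$
Indefinite integrals are given by the same sum with incomplete $\Pi$. All derivatives in Eq. (22) reduce to $K$, $\mathsf E$ and $\Pi$ through
$$
\partial_n\Pi=\frac{n\mathsf E+(k-n)K+(n^2-k)\Pi}{2n(k-n)(n-1)},\tag{23}
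$$
with limits taken at $n=0$ and $n=k$.

A radial pole at $r=c$ corresponds to
$$
n=\frac{(r_1-r_2)(r_3-c)}{(r_1-r_3)(r_2-c)}.
$$
Only $c=0,\pm ia,r_4,\infty$ and the zeros of $\Delta_t$ occur in this paper. In the polar integrals only $n=0,k_\theta,z_-$ occur.

The truncation error has an explicit bound. Suppose that $\hat\eta=\max|\eta|\le1/2$ on the orbit. The binomial coefficients with $l\ge1$ have modulus at most $1/2$, and $W\ge\sqrt{2/3}$. Thus
$$
\left|\frac{W^{(m)}}{W}-1\right|\le\varepsilon_m\equiv\frac54\,\hat\eta^{\,m+1}.\tag{24}
$$
The Mino period $2\pi[W]/\Upsilon^0$ then has relative error at most $\varepsilon_m$. For averages, the identity
$$
\langle f\rangle^{(m)}-\langle f\rangle=\frac{\big[(f-\langle f\rangle)(W^{(m)}-W)\big]}{[W^{(m)}]}
$$
gives
$$
\big|\langle f\rangle^{(m)}-\langle f\rangle\big|\le\frac{\varepsilon_m}{1-\varepsilon_m}\,\big\langle|f-\langle f\rangle|\big\rangle .\tag{25}
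$$
Neither bound involves $k_r$, so neither deteriorates as $k_r\to1$ at the separatrix.

Finally, Eq. (20) is inverted like Kepler's equation. We have
$$
|\xi'|\le\sqrt{\frac{1+\hat\eta}{1-\hat\eta}}-1\le\frac32\hat\eta<1,
$$
and $\xi$ vanishes at multiples of $\pi$ because $W$ is even. The iteration $\chi^{(0)}=w$, $\chi^{(l+1)}=w-\xi(\chi^{(l)})$ is therefore a contraction, with
$$
|\chi^{(l)}-\chi|\le\frac\pi2\Big(\frac32\hat\eta\Big)^{l+1}.\tag{26}
$$

### C. Frequencies of $t$ and $\phi$-motion

The functions $T_i$ and $\Phi_i$ are also rational in $s_i$, so no new kind of integral is needed. Up to additive constants, Eq. (9) gives
$$
t=\mathcal E\sum_{i=r,\theta}\frac1{\Upsilon_i^0}\int_0^{\chi_i}T_iW_i\,d\chi,\qquad
\phi=\sum_{i=r,\theta}\frac1{\Upsilon_i^0}\int_0^{\chi_i}\Phi_iW_i\,d\chi .\tag{27}
$$
The mean rates and the observable frequencies are
$$
\Gamma=\mathcal E\big(\langle T_r\rangle+\langle T_\theta\rangle\big),\qquad
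\Upsilon_\phi=\langle\Phi_r\rangle+\langle\Phi_\theta\rangle,\qquad
\Omega_{r,\theta,\phi}=\frac{\Upsilon_{r,\theta,\phi}}{\Gamma}.\tag{28}
$$
Fourier coefficients require no inversion, since $\langle fe^{ilw}\rangle=[fWe^{il(\chi+\xi)}]/[W]$.

For EMRIs the order $m=1$ suffices. Up to relative terms of order $\nu^2$,
$$
\Upsilon_i=\Upsilon_i^0\Big(1+\tfrac12[\eta_i]\Big),\qquad
\langle f\rangle=[f]-\tfrac12\big([f\eta_i]-[f][\eta_i]\big).\tag{29}
$$
The third divided difference of $u^{n+3}$ is $h_n$, the sum of all monomials of degree $n$ in $u_1,u_2,u_3,u$. Hence
$$
\begin{aligned}
\frac{\eta_r}{\nu}={}&6u^2+52u^3-\frac{2+a_4h_1+2(C+abEL)h_2+a_4Ch_3}{\ell_r(u)}\\
&+\frac{4a^2L^2\,\mathcal G[u_1,u_2,u_3,u]}{\ell_r(u)}+O(\nu),
\end{aligned}\tag{30}
$$
where
$$
\mathcal G(u)=\frac{u^8(b+2+a_4u)}{(1+a^2u^2)^2}\sum_{j=0}^N\bar y_j\left[\frac{a^2u^2(1-2u+a^2u^2)}{(1+a^2u^2)^2}\right]^j .
$$

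We have established the following.

**Result 1.** *For every $N$, including the case $N=0$ of Refs. [12,13], Eqs. (17)–(20), (27) and (28) solve the separated equations (9) exactly. If $\hat\eta\le1/2$, replacing $W$ by $W^{(m)}$ gives finite combinations of Legendre integrals, with the error bounds (24) and (25). On compact sets of bound orbits with $a<1$ and $L\ne0$, the resulting frequency errors are $O(\nu^{m+1})$, uniformly up to the separatrix.*

### D. Frequencies in the full metric

We now restore the term $V$. Let $\mathcal B$ be a compact set of Kerr parameters $(a,E,L,Q)$ with $L\ne0$, $Q>0$ and $r_1>r_2>r_3$. Write $\rho=\Upsilon_r/\Upsilon_\theta$. We make two assumptions.

**(i) Twist.** On $\mathcal B$, the Kerr value of $\partial\rho/\partial Q$ at fixed $E$ and $L$ does not vanish.

**(ii) Non-resonance.** For fixed $\gamma>0$ and $\tau>1$, the orbit of $\mathcal H_0$ under study satisfies $|k_1\rho+k_2|\ge\gamma|k_1|^{-\tau}$ for all integers $k_1\ne0$ and $k_2$.

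Both conditions are generic. The stable orbits of given spin and sense of rotation form a connected set, on which $\partial\rho/\partial Q$ is analytic. It is not identically zero, because $\rho\to0$ when $Q$ approaches its separatrix value at fixed $E,L$. Thus (i) fails at most on a set of measure zero. Given (i), and a reference orbit with the same constants, (ii) excludes a subset of $\mathcal B$ of measure $O(\gamma)$.

Put
$$
\epsilon=a^4\nu,\qquad \epsilon'=a^4\nu\,(\nu+20^{-N}).\tag{31}
$$
The implied constants below depend only on $\mathcal B$, $\gamma$, $\tau$, the fixed model coefficients and the $O(\nu)$ bound in the choice of reference orbit. For $a=0$ we have $V=0$ and there is nothing to prove, so let $a>0$.

*The average of $V$.* The Hamiltonian $\mathcal H_0$ is a sum of a radial and a polar Hamiltonian. Introduce action-angle variables $(J_r,w_r)$ and $(J_\theta,w_\theta)$ for each. Complete them with $J_\phi=L$ and $J_t=-E$, whose conjugate angles differ from $\phi$ and $t/\mathcal E$ by functions periodic in $w_r,w_\theta$ (see Ref. [23] for Kerr). Let $J=J^*$ be the torus of Sec. III B.

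The turning points are simple, and $\mathcal H_0$ is $O(\nu)$-close to the Kerr Hamiltonian. These variables are therefore analytic on a complex neighborhood of the torus whose size is independent of $\nu$ and $N$. By Eq. (6) we may shrink it until $\hat\kappa=\sup|\kappa|$ and $\hat y=\sup|y|$ satisfy $\hat\kappa\hat y\le1/20$. Then $V=O(\epsilon)$ on this neighborhood.

Since $r$ does not depend on $w_\theta$, nor $\theta$ on $w_r$, the angle average of $V$ factorizes:
$$
\bar V(J)=-\frac{L^2}{2}\Bigg[\sum_{j=1}^N\big(\langle f_j\rangle_J-\bar f_j\big)\big(\langle y^j\rangle_J-\bar y_j\big)+\sum_{j>N}\langle f_j\rangle_J\langle y^j\rangle_J\Bigg].\tag{32}
$$
By Cauchy's estimate, the two factors in the first sum have $J$ derivatives $O(\epsilon\hat\kappa^{j-1})$ and $O(\hat y^j)$. At $J^*$ the factors themselves obey the same bounds multiplied by $\nu$, because the torus is $O(\nu)$-close to the reference orbit. Differentiating a product once leaves one factor undifferentiated. The second sum and its derivatives are $O(\epsilon\,20^{-N})$. Summing the geometric series, we find
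$$
\bar V(J^*)=O(\epsilon'),\qquad \frac{\partial\bar V}{\partial J_\alpha}(J^*)=O(\epsilon'),\qquad \alpha=r,\theta,\phi,t .\tag{33}
$$

*Existence of the torus.* We use Kolmogorov's theorem in the following form [17–19].

> Let a Hamiltonian be real-analytic and bounded on a complex neighborhood of $\{J^*\}\times\mathbb T^2\times\{\sigma=0\}$. Suppose that at $\sigma=0$ it depends on $J$ alone, with Diophantine gradient and invertible Hessian at $J^*$. Then for $|\sigma|<\sigma_0$ the torus $J=J^*$ continues to an invariant torus carrying a linear flow with the same frequency vector. Its embedding is analytic in the angles and in $\sigma$. The radius $\sigma_0$ and the bounds on the embedding depend only on the neighborhood, the bound on the Hamiltonian, the Diophantine constants and the norm of the inverse Hessian.

Fix $E$ and $L$ and consider $\mathcal H_0+\sigma V/\epsilon$, which equals $\mathcal H$ at $\sigma=\epsilon$. We need a torus on its zero level. Since $\partial\mathcal H_0/\partial J_\theta=\Upsilon_\theta>0$, that level is a graph $J_\theta=Y(J_r,w_r,w_\theta;\sigma)$. Set $Z=J_\theta-Y$.

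At $\sigma=0$ and $J=J^*$, the Hamiltonian $Z+Z^2/2$ has gradient $(\rho,1)$. Its Hessian determinant is $d\rho/dJ_r$, taken along $\mathcal H_0=0$. Because $dJ_r/dQ=-1/(2\Upsilon_r)$, assumption (i) bounds this determinant away from zero for small $\nu$. The theorem thus gives a torus, which lies in some level $Z=Z_0(\sigma)$. Translation in $J_\theta$ commutes with the flow of $Z$, so we may move the torus to $Z=0$.

On that level the Mino-time flow is parallel to the flow of $Z$. The angles $\psi$ of the torus therefore obey $d\psi/d\lambda=(\rho,1)/g(\psi)$, with $g$ analytic and nearly constant. Let $\bar g$ be its average. By (ii), the equation
$$
(\rho\,\partial_{\psi_r}+\partial_{\psi_\theta})B=g/\bar g-1
$$
has an analytic periodic solution. The new angles $\psi+(\rho,1)B$ advance at the constant rate $(\rho,1)/\bar g$.

Calling these angles $\psi$ again, we have exact solutions
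$$
J_i=J_i^*+I_i(\psi;\sigma),\qquad w_i=\psi_i+v_i(\psi;\sigma),\qquad \frac{d\psi_i}{d\lambda}=\big(1+\varsigma(\sigma)\big)\Upsilon_i ,\tag{34}
$$
for $i=r,\theta$. We fix the origin of $\psi$ by giving $v_i$ zero average. The functions $I$, $v$ and $\varsigma$ vanish at $\sigma=0$, and they are bounded and analytic in a disc of fixed radius. Their Taylor series therefore converge at $\sigma=\epsilon$ for small $\nu$, with remainder $O(\epsilon^{l+1})$ after order $l$.

*The first-order terms.* Write $\mathcal D=\Upsilon_r\partial_{\psi_r}+\Upsilon_\theta\partial_{\psi_\theta}$ and $H_{\alpha\beta}=\partial^2\mathcal H_0/\partial J_\alpha\partial J_\beta$ at $J^*$. Repeated Latin indices are summed over $r,\theta$. Hamilton's equations and the constraint give, for the first-order terms at $\sigma=\epsilon$,
$$
\mathcal DI_i=-\frac{\partial V}{\partial w_i},\qquad
\mathcal Dv_i+\varsigma\Upsilon_i=H_{il}I_l+\frac{\partial V}{\partial J_i},\qquad
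\Upsilon_iI_i=-V .\tag{35}
$$
Averaging the last two equations yields
$$
H_{il}\bar I_l-\varsigma\Upsilon_i=-\frac{\partial\bar V}{\partial J_i},\qquad \Upsilon_i\bar I_i=-\bar V .\tag{36}
$$
The determinant of this system for $(\bar I_r,\bar I_\theta,\varsigma)$ is
$$
H_{rr}\Upsilon_\theta^2+H_{\theta\theta}\Upsilon_r^2=\Upsilon_\theta^3\,\frac{d\rho}{dJ_r}\ne0 .
$$
By Eq. (33), $\bar I_i$ and $\varsigma$ are $O(\epsilon')$.

For $\alpha=\phi,t$, the mean rate of $w_\alpha$ is the average of $\partial\mathcal H/\partial J_\alpha$ over the torus. It equals
$$
\frac{\partial\mathcal H_0}{\partial J_\alpha}(J^*)+H_{\alpha l}\bar I_l+\frac{\partial\bar V}{\partial J_\alpha}+O(\epsilon^2)
=\frac{\partial\mathcal H_0}{\partial J_\alpha}(J^*)+O(\epsilon'),\tag{37}
$$
where we used $\epsilon^2\le\epsilon'$. Thus none of $\Upsilon_r,\Upsilon_\theta,\Upsilon_\phi,\Gamma$ changes by more than $O(\epsilon')$.

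The oscillating parts follow by Fourier series. With $\mathbf k=(k_1,k_2)$, let $V_{\mathbf k}(J)$ be the Fourier coefficients of $V$, and define
$$
\mathcal S=\sum_{\mathbf k\ne0}\frac{V_{\mathbf k}(J)\,e^{i(k_1w_r+k_2w_\theta)}}{i\,[k_1\Upsilon_r(J)+k_2\Upsilon_\theta(J)]}.\tag{38}
$$
This series is to be differentiated term by term at $J^*$, where (ii) and analyticity ensure convergence. By Eq. (8), each $V_{\mathbf k}$ is a sum of products of one-dimensional Fourier coefficients.

Substitution shows that $I_i-\bar I_i=-\partial\mathcal S/\partial w_i$ and $v_i=\partial\mathcal S/\partial J_i$ solve the oscillating part of Eq. (35). The same calculation gives the shifts $\partial\mathcal S/\partial J_\alpha$ of $w_\phi$ and $w_t$. At every higher order in $\sigma$ one meets the same linear operator as in Eq. (35), with sources known from lower orders. The convergent series is therefore determined recursively.

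**Result 2.** *There is $\nu_0>0$, independent of $N$, with the following property. Let $\nu<\nu_0$, and take an orbit of $\mathcal H_0$ with parameters in $\mathcal B$ satisfying (i) and (ii). Then the full metric (2) has an invariant torus of geodesics with the same $E$, $L$ and $\rho$. Its frequencies obey*
$$
\Omega^{\rm full}_{r,\theta,\phi}=\Omega_{r,\theta,\phi}+O\!\big(a^4\nu^2+a^4\nu\,20^{-N}\big).\tag{39}
$$
*Its geodesics are the sum of the convergent series (34). For corresponding initial phases,*
$$
x^\mu_{\rm full}(\lambda)=x^\mu+\sum_\alpha\left(\frac{\partial x^\mu}{\partial w_\alpha}\frac{\partial\mathcal S}{\partial J_\alpha}-\frac{\partial x^\mu}{\partial J_\alpha}\frac{\partial\mathcal S}{\partial w_\alpha}\right)+O(\epsilon')\,(1+|\lambda|),\tag{40}
$$
*where the right side is evaluated on the solution of Result 1.*

In particular, choose $N\ge\log_{20}(1/\nu)$, which means $N=4$ for $\nu=10^{-5}$. The closed forms (28)–(30) then give all three frequencies of the full metric with error $O(\nu^2)$.

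### E. Consistency check of the fundamental frequencies

Three limits can be checked analytically.

*Test-particle limit.* At $\nu=0$ we have $\eta_i=0$ and $\ell_r(0)u_1u_2u_3=1-E^2$. The solution reduces to that of Fujita and Hikida [7].

*Non-spinning limit.* At $a=0$ we have $\ell_r=2C$ and $\Upsilon_\theta=\sqrt C$. Equations (29) and (30) give, for any eccentricity,
$$
\frac{\Omega_\theta}{\Omega_r}=\frac{2K(k_r)}{\pi\sqrt{2(u_3-u_1)}}\left\{1-\frac\nu2\left(6\mu_2+52\mu_3-\frac{2+a_4[h_1]}{2C}-[h_2]-\frac{a_4}{2}[h_3]\right)+O(\nu^2)\right\},\tag{41}
$$
where $\mu_l=[u^l]$ and $[h_n]=\sum_{l=0}^nh_{n-l}(u_1,u_2,u_3)\,\mu_l$. With $e_1,e_2,e_3$ the elementary symmetric functions of $u_1,u_2,u_3$, the moments are
$$
\mu_1=u_3-(u_3-u_1)\frac{\mathsf E}{K},\qquad \mu_2=\frac{2e_1\mu_1-e_2}{3},\qquad \mu_3=\frac{4e_1\mu_2-3e_2\mu_1+2e_3}{5}.
$$

For a circular orbit, $u_1=u_2=u$ and $\Omega_r^2/\Omega_\theta^2=2(u_3-u)(1+\eta_r)$. We eliminate $u_3$ using $U[u,u,u_3]=0$ and insert $C^{-1}=u(1-3u)+O(\nu)$. This gives
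$$
\frac{\Omega_r^2}{\Omega_\theta^2}=1-6u+\nu\big[12u^2+(18+6a_4)u^3-(312+3a_4)u^4\big]+O(\nu^2).
$$
In terms of $x=\Omega_\theta^{2/3}$, Eq. (28) gives $u=x+\nu(-x^2/3+5x^3/4+\cdots)$. Hence
$$
\frac{\Omega_r^2}{\Omega_\theta^2}=1-6x+\nu\left[14x^2+\Big(\frac{397}{2}-\frac{123\pi^2}{16}\Big)x^3+\cdots\right],\tag{42}
$$
which is the known third post-Newtonian result [24].

*Equatorial limit.* Here $\bar y_j=1$, so $F_r\to F(r,\pi/2)$ as $N\to\infty$, and the separated equations become exact.

This limit also shows that the choice $N=0$ has a true first-order error. For a circular orbit at fixed $L$, the omitted term shifts the energy by
$$
-\frac{L^2(F-f_0)}{2\Gamma}\simeq-\frac{2\nu a^4(b+2)}{L^{18}}
$$
at large $L$. Since $\Omega_\phi=\mathcal E^{-1}dE/dL$, the relative frequency shift is $36\nu a^4(b+2)L^{-16}$ at leading order. It is small in the weak field, but it is proportional to $\nu$.

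## IV. Conclusions and Outlook

We have solved the separated EOB geodesic equations exactly, by dividing out their true roots instead of fitting a quartic. All four Mino frequencies, including $\Gamma$ and $\Upsilon_\phi$, are given at each order by finitely many complete elliptic integrals. Adding the mean fields (7) makes the same formulas accurate to $O(\nu^2)$ for the non-separable metric itself, where Refs. [13,14] have errors of order $\nu$. Over a Mino time of order $1/\nu$, the error in Eq. (40) is then $O(\nu)$.

The results have three limitations.

- Result 2 excludes resonances, zeros of the twist and the immediate neighborhood of the separatrix. We have not computed its constants, which worsen near these sets. The islands found in Ref. [11] suggest that some such exclusion is unavoidable.
- The accuracy statements refer to the metric (2), not to the two-body problem of general relativity. As in Ref. [13], the effective spin of the small body and the non-geodesic term quartic in $p_r$ are omitted.
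- No numerical comparison or timing has been carried out.

The mean-field construction needs only that the perturbation be small, analytic, stationary and axisymmetric. Subtracting its radial and polar averages always leaves a remainder whose torus average is bilinear in the deviations from the reference orbit, as in Eq. (32). The quartic term and self-force-informed potentials are natural next cases. The solution of Result 1 also retains the biperiodic form required by the frequency-domain Teukolsky equation, so it can replace the fitted orbit in the waveform model of Ref. [14].
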